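\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\paragraph}{%
	\@startsection{paragraph}{4}{\z@}%
	{1.5ex plus .5ex minus .2ex}{-1em}%
	{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

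\title[Quotients of $\overline M_{0,7}$ that are Mori Dream Spaces]{The quotients of the moduli space of stable rational curves with seven marked points that are Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G\subset S_7$ we prove that the complex variety $\overline M_{0,7}/G$ fails to be a Mori Dream Space exactly when $G$ is conjugate to a subgroup of $\PSL_2(\FF_5)$ or to a proper subgroup of $\PSL_3(\FF_2)$. In particular, the quotient by a single transposition is a Mori Dream Space. The Fano plane gives an explicit pseudo-automorphism of $\overline M_{0,7}$ of infinite order in every characteristic. With it we compute the non-polyhedral effective cone of a quotient of Picard number four, find uncountably many extremal rays of the pseudoeffective cone of $\overline M_{0,7}$, and construct a big divisor on $\overline M_{0,8}$ whose section ring is not finitely generated.
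\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a group of permutations of the marked points, acting on the moduli space $\overline M_{0,n}$ of stable rational curves. Images of Mori Dream Spaces are Mori Dream Spaces~\cite{Okawa}. So the question of Hu-Keel~\cite{HuKeel}, whether $\overline M_{0,n}$ is a Mori Dream Space, has a refinement for each $\overline M_{0,n}/G$, and a negative answer is stronger the larger $G$ is.

For trivial $G$ the question is now settled. The answer is positive for $n\leq6$, see~\cite{HuKeel,Castravet}. The first negative answer, for $n\geq134$, is due to Castravet-Tevelev~\cite{CT15}. Gonz\'alez-Karu and Hausen-Keicher-Laface lowered the bound to $13$ and $10$~\cite{GK,HKL}. The pseudoeffective cone was shown to be non-polyhedral for $n\geq10$ in~\cite{CLTU} and for $n\geq8$ by Mullane~\cite{Mullane}.

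The last case is due to Braun~\cite{Braun}. He showed that a triple cover of $\overline M_{0,7}$ is birational to the Hilbert square of a K3 surface, and deduced that $\overline M_{0,7}$ has infinitely many rigid extremal prime divisors in every characteristic. At the other extreme, Moon carried out Mori's program for the $S_7$-invariant divisors and found finitely many models~\cite{Moon}.

We decide all the cases in between. Embed $\PSL_3(\FF_2)$ in $S_7$ by its action on the Fano plane, and $\PSL_2(\FF_5)$ by its action on $\PP^1(\FF_5)$ together with one fixed point.

\begin{mainthm}\label{thm:main}
For a subgroup $G\subset S_7$, the following are equivalent over $\C$.
\begin{enumerate}
\item $\overline M_{0,7}/G$ is not a Mori Dream Space.
\item The pseudoeffective cone of $\overline M_{0,7}/G$ is not polyhedral.
\item $G$ is conjugate to a subgroup of $\PSL_2(\FF_5)$ or to a proper subgroup of $\PSL_3(\FF_2)$.
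\end{enumerate}
They are also equivalent in all but finitely many prime characteristics.
\end{mainthm}

Thus there are four maximal groups with a negative answer, of orders $60$, $24$, $24$ and $21$. On the other hand, the quotient is a Mori Dream Space as soon as $G$ contains an odd permutation or a $3$-cycle. In particular, $\overline M_{0,7}$ is a double cover of a Mori Dream Space.

For the group $G_{21}$ of order $21$ we determine the whole effective cone, with no restriction on the characteristic. The proof is elementary. It also recovers the main theorem of~\cite{Braun} without K3 surfaces.

\begin{mainthm}\label{thm:cone}
In every characteristic, $\overline M_{0,7}/G_{21}$ has Picard number four and is not a Mori Dream Space. Its effective cone is closed. If $B,C,D_0,D_1$ are the sums over the four $G_{21}$-orbits of boundary divisors, labelled as in Section~\ref{sec:fano}, then its extremal rays are spanned by $B$, by $C$, and by the classes
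$$
D_n=(1-n)D_0+nD_1+\tfrac{n(n-1)}2\,(B+2C),\qquad n\in\Z .
$$
Each $D_n$ is the class of a sum of seven rigid extremal prime divisors on $\overline M_{0,7}$.
\end{mainthm}

The same construction gives stronger forms of non-polyhedrality and of non-finite generation for the spaces $\overline M_{0,n}$ themselves.

\begin{mainthm}\label{thm:eight}
The following hold in every characteristic.
\begin{enumerate}
\item The pseudoeffective cone of $\overline M_{0,7}$ has uncountably many extremal rays, and the effective cone is not closed.
\item For $n\geq8$ there is a big divisor on $\overline M_{0,n}$ whose section ring is not finitely generated. Over $\C$ it can be chosen with irrational volume.
\end{enumerate}
Over $\C$, all divisors on $\overline M_{0,n}$ have finitely generated section rings if and only if $n\leq7$.
\end{mainthm}

Over $\C$, part (1) can also be read off from the plane section in~\cite[Theorem~6.1]{Braun}. We do not obtain a list of the extremal rays for $\overline M_{0,7}$ itself, and we do not determine the exceptional primes in Theorem~\ref{thm:main}.

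\paragraph{Sketch of the proof.}
Seven points on a line and a Fano plane on their labels define a $7\times7$ matrix of corank two. It is built like the matrices attached to hypertrees in~\cite{CT13}. Transposition turns out to be an isomorphism in codimension one, and this gives Theorem~\ref{thm:cone}.

For Theorem~\ref{thm:main} we work modulo the boundary divisors of type $2|5$, where the divisor classes are those of Braun's Hilbert square. Its movable cone contains a polyhedron whose walls are given by $(-2)$-classes, by Fano planes, and by designs on six of the labels. The last two kinds account for $\PSL_3(\FF_2)$ and $\PSL_2(\FF_5)$. The birational automorphisms of this Hilbert square were studied by Mukai~\cite{Mukai}, following Vinberg~\cite{Vinberg}, and the polyhedron comes from Borcherds' method~\cite{Borcherds}. We claim no novelty for it, but derive it in terms of boundary divisors. To restore the omitted divisors we use the minimal model program, in the spirit of Xu's work on the cone conjecture~\cite{Xu}. The divisor in Theorem~\ref{thm:eight} uses Cutkosky's idea of passing to a $\PP^1$-bundle~\cite{Cutkosky}.

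\section{The Fano plane defines a pseudo-automorphism}\label{sec:fano}

In this section and the next, $X=\overline M_{0,7}$ is taken over an arbitrary algebraically closed field. The marks are labelled by a set $\Omega$ and have coordinates $x_i$, $i\in\Omega$.

\paragraph{The boundary.}
The boundary divisors $B_I=B_{\Omega\setminus I}$ are indexed by the $21$ pairs $ij$ and the $35$ triples $T$ in $\Omega$. The divisor $B=\sum B_{ij}$ satisfies $B\sim-3K_X$, see~\cite[\S2]{Braun}. For a function of the $x_i$, let $\ord_I$ be its order along the diagonal where the $x_i$ with $i\in I$ coincide. On rational functions on $X$ this is the order along $B_I$. By~\cite{Keel}, $\Pic(X)\cong\Z^{42}$ is generated by the $B_I$. The relations are the divisors of the monomials in cross-ratios:
\begin{equation}\label{eq:keel}
\sum_{ij}n_{ij}\Bigl(B_{ij}+\sum_{T\supset ij}B_T\Bigr)\sim0
\qquad\text{whenever }\sum_{j\neq i}n_{ij}=0\text{ for all }i .
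\end{equation}

\paragraph{Seven Keel-Vermeire divisors.}
A \emph{Fano plane} on $\Omega$ is a set $F$ of seven triples, its \emph{lines}, such that every pair lies in exactly one of them. The other $28$ triples are \emph{triangles}. Each triangle has three sides and a \emph{centre}, the unique point on none of its sides.

Fix $p\in\Omega$. In formulas we number the labels so that $p=7$ and
$$
F=\{127,\ 347,\ 567,\ 135,\ 146,\ 236,\ 245\}.
$$
Call $12,34,56$ the \emph{pairs of $p$}. A triple is \emph{transversal} to $p$ if it meets each of these pairs. A line is transversal to the four points off it, and a triangle only to its centre.

Put $Q_{ij}(t)=(t-x_i)(t-x_j)$, and let $k_p$ be the determinant of the coefficients of $Q_{12},Q_{34},Q_{56}$. This is a multilinear $\mathrm{SL}_2$-invariant of six points, and
$$
k_p|_{x_3=x_1}=\pm(x_2-x_4)(x_1-x_5)(x_1-x_6).
$$
By symmetry, $\ord_Tk_p=1$ for the eight transversal triples, and $\ord_Ik_p=0$ for all pairs and all other triples. Any factor of $k_p$ is a multilinear invariant of an even number of points, and no $x_i-x_j$ divides $k_p$. Hence $k_p$ is irreducible. Let $V_p\subset X$ be the closure of its zero locus in $M_{0,7}$. It comes from the Keel-Vermeire divisor on $\overline M_{0,6}$~\cite{Vermeire}. The function $k_p/((x_1-x_2)(x_3-x_4)(x_5-x_6))$ on $X$ gives
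\begin{equation}\label{eq:V}
V_p\sim\sum_{ij\text{ pair of }p}\Bigl(B_{ij}+\sum_{T\supset ij}B_T\Bigr)-\sum_{T\text{ transversal to }p}B_T .
\end{equation}
Summing over $p$, we get
\begin{equation}\label{eq:sumV}
\sum_pV_p\sim B+2\sum_{T\notin F}B_T-\sum_{T\in F}B_T .
\end{equation}

\paragraph{Kernel and cokernel.}
Let $M(x)$ be the following matrix, with rows indexed by $F$ and columns by $\Omega$. The row of the line $ijk$ has entries $x_j-x_k$, $x_k-x_i$, $x_i-x_j$ in the columns $i,j,k$, and zero elsewhere. The kernel contains $(1)_i$ and $(x_i)_i$. Deleting the rows $347,567$ and the columns $1,2$ leaves the minor
$$
\pm(x_1-x_2)\bigl(Q_{34}(x_1)Q_{56}(x_2)-Q_{56}(x_1)Q_{34}(x_2)\bigr)=\pm(x_1-x_2)^2k_p .
$$
So $M(x)$ has rank five on $U=M_{0,7}\setminus\bigcup V_p$. The seven coordinates restrict to linear forms on its two-dimensional left kernel. Write $[\ell\ell']$ for the determinant of the two forms indexed by $\ell,\ell'\in F$. Up to sign and a common factor, the $5\times5$ minors of a matrix of rank five are the products of the complementary Pl\"ucker coordinates of its two kernels. In a suitable basis we therefore have
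\begin{equation}\label{eq:bracket}
[\ell\ell']=\pm(x_i-x_j)\,k_p,
\end{equation}
where $p=\ell\cap\ell'$ and $pij$ is the third line through $p$.

On $U$ we thus obtain seven distinct points of a projective line, labelled by $F$. Each row of $M(x)$ is determined up to a scalar by its support and by the kernel. So a change of coordinate on $\PP^1$ only rescales rows and columns, and we have defined a rational map
$$
\phi:X\dashrightarrow X^\vee
$$
to the copy of $\overline M_{0,7}$ with label set $F$. It is equivariant for $\Aut(F)=\PSL_3(\FF_2)$. The set $F$ carries the dual Fano plane $F^\vee$. Its lines are the sets $p^\vee$ of lines through a point $p$, and its triangles are the sets $T^\vee$ of sides of a triangle $T$. Let $B^\vee\subset X^\vee$ be the analogue of $B$.

\begin{theorem}\label{thm:fano}
The map $\phi$ is an isomorphism in codimension one. For every triangle $T$ and every point $p$,
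$$
\phi^*B^\vee=B,\qquad \phi^*B_{T^\vee}=B_T,\qquad \phi^*B_{p^\vee}=V_p .
$$
\end{theorem}

\begin{proof}
Up to rescaling rows and columns, the transpose of $M(x)$ is the matrix attached to $F^\vee$ and $\phi(x)$. So $\phi$ is birational, and its inverse is the same construction for $F^\vee$.

Consider a prime divisor $E$ in $X\setminus U$. By \eqref{eq:bracket}, there is a subset $J\subset F$ such that $[\ell\ell']$ has order one along $E$ if $\ell,\ell'\in J$, and order zero otherwise. Namely:
$$
\begin{array}{l|l}
E&J\\ \hline
B_{ij},\ pij\in F&\text{the two other lines through }p\\
V_p&\text{the three lines through }p\\
B_T,\ T\text{ a triangle}&\text{the four lines which are not sides of }T\\
B_\ell,\ \ell\in F&\text{the six lines other than }\ell .
\end{array}
$$
In the third row, three of the six brackets vanish through the factor $k_p$ of the centre, and three through the factors $x_i-x_j$ with $ij\subset T$. In the last row, twelve brackets vanish through the $k_p$ with $p\notin\ell$, and three through the $x_i-x_j$ with $ij\subset\ell$.

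In the last case all cross-ratios are units, so the generic point of $E$ maps to the interior of $X^\vee$. In the other cases it maps to the open stratum of $B_J$. There a local equation of $B_J$ is a cross-ratio with two labels in $J$ and two outside, and it has order one along $E$. This proves the three formulas.

On the domain of definition of $\phi$, whose complement has codimension at least two, the Jacobian determinant is a nonzero section of $K_X-\phi^*K_{X^\vee}$. Three times this class is $\phi^*B^\vee-B=0$. As $X$ is projective, the Jacobian has no zeros, and $\phi$ contracts no divisor. By symmetry neither does $\phi^{-1}$.
\end{proof}

\paragraph{A self-map of infinite order.}
Now let $\Omega=\Z/7$ and $G_{21}=\{i\mapsto ai+b: a\in\{1,2,4\}\}$. This group is transitive on pairs. It has three orbits on triples: the two Fano planes
$$
F_\pm=\{\,i\pm\{1,2,4\}: i\in\Z/7\,\}
$$
and the $21$ arithmetic progressions. Let $D_0,D_1,C$ be the sums of the $B_T$ over $F_+$, over $F_-$ and over the progressions.

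Take $F=F_+$ and give the line $i+\{1,2,4\}$ the label $i$. This labelling is $G_{21}$-equivariant and turns $F^\vee$ into $F_-$. So $\phi$ becomes a pseudo-automorphism $\Phi$ of $X$ commuting with $G_{21}$. The bijection $T\mapsto T^\vee$ preserves the sizes of orbits. Theorem~\ref{thm:fano} and \eqref{eq:sumV} therefore give
$$
\Phi^*B=B,\qquad\Phi^*C=C,\qquad\Phi^*D_0=D_1,\qquad\Phi^*D_1\sim B+2C+2D_1-D_0 .
$$
For $n\in\Z$ put $D_n=(\Phi^n)^*D_0$. Then $D_{n+1}-2D_n+D_{n-1}\sim B+2C$, and so
\begin{equation}\label{eq:Dn}
D_n\sim(1-n)D_0+nD_1+\tfrac{n(n-1)}2\,(B+2C).
\end{equation}

\section{A quotient of Picard number four and a hyperbolic lattice}\label{sec:lattice}

For a pair or triple $I$, let $\gamma_I\subset B_I$ be the curve obtained from a general point of $B_I$ by moving the node along the component with the marks $\Omega\setminus I$. Such curves cover $B_I$, so $\gamma_I$ is nonnegative on every other prime divisor. The normal bundle of $B_I$ is the product of the two tangent lines at the node, which gives $\gamma_I\cdot B_I=|I|-5$. The curve meets each $B_{I\cup\{j\}}$, $j\notin I$, once, and no further boundary divisor. In particular $\gamma_T\cdot B_{ij}=0$ and
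\begin{equation}\label{eq:odd}
\gamma_T\cdot B_{T'}=\begin{cases}-2&\text{if }T'=T,\\ 1&\text{if }T'\cap T=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We identify real divisor classes on $X/G$ with $G$-invariant classes on $X$. The effective cone of $X/G$ is then generated by the orbit sums of prime divisors.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
As $G_{21}$ is transitive on pairs, no nonzero relation \eqref{eq:keel} is invariant. So $B,C,D_0,D_1$ is a basis of the invariant classes. Consider
$$
\alpha=\beta B+\chi C+d_0D_0+d_1D_1,\qquad s=d_0+d_1 .
$$
For $T$ in $F_+$, in $F_-$, and for a progression, \eqref{eq:odd} shows that $\gamma_T\cdot\alpha$ equals
$$
-2d_0+d_1+3\chi,\qquad d_0-2d_1+3\chi,\qquad s,
$$
respectively. These numbers add up to $6\chi$. Hence $s,\chi\geq0$ for the orbit sum of a prime divisor outside the boundary. This is also true of the four boundary orbits. A general fibre of a forgetful map $X\to\overline M_{0,6}$ has intersection $6\beta$ with $\alpha$. So $\beta,\chi,s\geq0$ whenever $\alpha$ is pseudoeffective.

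Write such an $\alpha$ in the basis $B,C,D_n,D_{n+1}$. Applying a power of $\Phi^*$ shows that the first two coefficients are nonnegative for every $n$. By \eqref{eq:Dn}, the last two are $(n+1)s-d_1$ and $d_1-ns$. If $s>0$, both are nonnegative for $n=\lfloor d_1/s\rfloor$. If $s=0$, the coefficient of $B$ is $\beta-nd_1$, which forces $d_1=0$. Thus
$$
\overline{\Eff}(X/G_{21})=\Eff(X/G_{21})=\bigcup_{n\in\Z}\operatorname{cone}(B,C,D_n,D_{n+1}).
$$
The classes $B,C$ span the face $s=0$. For $T\in F_+$ we have $\gamma_T\cdot D_n=3n^2-2$, so $D_0$ is the only generator on which $\gamma_T$ is negative. Hence $D_0$ is extremal, and so is every $D_n$. The rays are distinct by \eqref{eq:Dn}, whereas a Mori Dream Space has a polyhedral effective cone. Finally, the components of $D_n$ are rigid and extremal on $X$, being images of boundary divisors under a pseudo-automorphism.
\end{proof}

\paragraph{The lattice.}
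The curves $\gamma_{ij}$ show that the classes $B_{ij}$ are independent. Let $N_\R$ be the $21$-dimensional quotient of $\Pic(X)_\R$ by their span, and $N$ the image of $\Pic(X)$. Write $\overline D$ for the image of $D$, and $b_T=\overline{B_T}$. As \eqref{eq:odd} is symmetric, the rule $b_T\cdot\overline D=\gamma_T\cdot D$ defines an even symmetric bilinear form on $N$. The disjointness graph on triples is the odd graph $O_4$. Its eigenvalues are $4,-3,2,-1$, with multiplicities $1,6,14,14$. So the form has signature $(1,20)$. A \emph{root} is a lattice vector of square $-2$, and $s_v$ denotes the reflection in a vector $v$ of negative square. Put
$$
w=\tfrac12\sum_Tb_T,\qquad\text{so that}\qquad w\cdot b_T=1,\quad w^2=\tfrac{35}2 .
$$
Let $\cQ=\{v: v^2\geq0,\ v\cdot w\geq0\}$ be the closed positive cone.

\begin{lemma}\label{lem:coordinates}
The numbers $c_T=v\cdot b_T$ identify $N_\R$ with the space of families $(c_T)$ for which there are $y_i\in\R$ with $\sum_{T\supset ij}c_T=y_i+y_j$ for all pairs $ij$. The dual lattice $N^*$ consists of the integral families. With $Y=\sum y_i$ we have
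$$
v\cdot w=Y,\qquad 2\sum_{T\ni i}c_T=5y_i+Y,\qquad
v\cdot v'=\frac1{12}\Bigl(YY'+\sum_iy_iy_i'\Bigr)-\frac13\sum_Tc_Tc'_T .
$$
\end{lemma}

\begin{proof}
The condition says that $(c_T)$ annihilates the relations \eqref{eq:keel}. Summing it over all pairs, or over those containing $i$, gives the first two formulas. Put $y_T=\sum_{i\in T}y_i$. By inclusion-exclusion, the sum of the $c_{T'}$ over the four triples $T'$ disjoint from $T$ is $\frac12(Y-y_T)-c_T$. The sum of the $y_{T'}$ is $3(Y-y_T)$. Pairing with each $b_T$ now shows that
\begin{equation}\label{eq:inverse}
v=\tfrac1{30}\sum_T(Y+y_T-10c_T)\,b_T .
\end{equation}
Pairing \eqref{eq:inverse} with $v'$ gives the last formula.
\end{proof}

\paragraph{Fano planes and designs as vectors.}
The indicator function of a Fano plane $F$ has all $y_i=\frac12$. It defines $f_F\in N^*$ with
\begin{equation}\label{eq:f}
f_F=\tfrac16\Bigl(\sum_{T\notin F}b_T-\sum_{T\in F}b_T\Bigr),\qquad f_F\cdot w=\tfrac72,\qquad f_F\cdot f_{F'}=\tfrac76-\tfrac13|F\cap F'| .
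\end{equation}
Two lines through $p$ determine the third, and these three lines lie in exactly one other Fano plane $F^p$, which uses the other four transversal triples. So distinct Fano planes share $0$, $1$ or $3$ lines.

The Fano planes containing a given triple $\ell$ correspond to the bijections from $\ell$ to the three splittings of $\Omega\setminus\ell$ into pairs. Two of them share only $\ell$ exactly when the bijections differ by a $3$-cycle. Thus planes with exactly one common line come in \emph{triads}: three planes, any two of which share the same single line and determine the third.

By a \emph{design} we mean a set $\Sigma$ of ten triples in a six-element subset of $\Omega$, covering each pair of that subset twice. It is classical that there is only one up to relabelling, the six-vertex triangulation of the real projective plane, and that its automorphism group is $\PSL_2(\FF_5)$. Its indicator function has $y=(1,1,1,1,1,1,-1)$. It defines $h_\Sigma\in N^*$ with $h_\Sigma\cdot w=5$ and $h_\Sigma^2=-\frac23$.

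\begin{lemma}\label{lem:isometry}
We have $\overline{V_p}=f_F+f_{F^p}$. The map $\phi^*$ induces an isometry of lattices, and $\phi^*f_{F^\vee}=-f_F$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, the product $\overline{V_p}\cdot b_T$ is $2,1,0,0$ for $T=127,135,123,137$. By symmetry it is $2$ on lines through $p$, $1$ on transversal triples and $0$ otherwise. This is the first claim. Lemma~\ref{lem:coordinates} then gives $\overline{V_p}^{\,2}=\frac{14}3-\frac{20}3=-2$, and $\overline{V_p}\cdot\overline{V_{p'}}=\frac{14}3-\frac{14}3=0$ for $p'\neq p$. For a triangle $T$, the sets $p^\vee$ and $T^\vee$ are disjoint exactly when $p$ is the centre of $T$, so $\overline{V_p}\cdot b_T=b_{p^\vee}\cdot b_{T^\vee}$. Two triangles with a common side have a common vertex, and the converse holds by duality. So $\phi^*$ preserves all products of generators. The last claim follows from \eqref{eq:sumV} and \eqref{eq:f}.
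\end{proof}

Write $f_\pm=f_{F_\pm}$ and $z=f_++f_-=\frac13\overline C$. Then $z\cdot f_\pm=0$ and
\begin{equation}\label{eq:Phi}
\Phi^*z=z,\qquad\Phi^*f_+=f_++z,\qquad\Phi^*w=w+6f_+ .
\end{equation}
A progression is disjoint from exactly two others, both with the same difference. So the $21$ roots $b_T$ of the progressions form three mutually orthogonal diagrams $\widetilde A_6$. The sum over each diagram is isotropic, orthogonal to $z$, and has product $7$ with $w$. Hence it equals $z$.

\paragraph{Two cones.}
Let $\cE\subset N_\R$ be the image of $\overline{\Eff}(X)$, and let $\cM=\{v: v\cdot\cE\geq0\}$ be its dual. Both are preserved by $S_7$ and by $\Phi^*$.

\begin{lemma}\label{lem:cones}
The cone $\cE$ is closed, and $w$ is an interior point of $\cM$.
\end{lemma}

\begin{proof}
Consider the closed cone generated by the prime divisors other than the $B_{ij}$. If it contains $\sum t_{ij}B_{ij}$, then intersecting with $\gamma_{ij}$ gives $t_{ij}\leq0$, and pseudoeffectivity gives $t_{ij}=0$. So this cone meets the kernel of the projection only in $0$. Its image is therefore closed, and equals $\cE$. If all $t_T$ are close to $\frac12$, then $\sum t_T\gamma_T$ is positive on every $B_T$ and nonnegative on every other prime divisor. This gives the second claim.
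\end{proof}

\section{The movable cone contains a face of Conway's chamber}\label{sec:conway}

We now work over $\C$. Root lattices are taken negative definite.

\paragraph{The Hilbert square.}
Let $\psi:X'\to X$ be the cyclic triple cover branched along $B$. Let $S$ be Vinberg's K3 surface of discriminant three~\cite{Vinberg}, and $H=S^{[2]}$. With the Beauville-Bogomolov form,
$$
\Pic(H)\cong\mathrm{II}_{1,17}\oplus A_2\oplus A_1 .
$$
We use the following result of Braun~\cite[Theorems~3.1 and~4.1, Lemma~5.1, \S6.1]{Braun}. There is a birational map $H\dashrightarrow X'$ which identifies the prime divisors of $H$ with those prime divisors of $X'$ that do not lie over $B$. Under it, the deck group is generated by an automorphism $\zeta$ of $H$ that comes from $S$ and acts trivially on $\Pic(H)$. Pulling back to $X'$ and passing to $H$ thus defines a homomorphism $\mu:N\to\Pic(H)$.

\begin{lemma}\label{lem:mu}
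The map $\mu$ is an isomorphism of lattices, and $\mu(\cE)=\overline{\Eff}(H)$.
\end{lemma}

\begin{proof}
For a divisor $D$ on $H$, the divisor $\zeta^*D-D$ belongs to a function whose norm is constant, and may be taken to be $1$. By Hilbert's Theorem~90, $D$ is linearly equivalent to a $\zeta$-invariant divisor. This descends to $X\setminus B$, where $\psi$ is \'etale. So $\mu$ is surjective, and it is bijective since both sides are free of rank $21$. An effective divisor on $H$ descends after adding its two translates, which gives the claim on cones.

The permutations and $\Phi$ preserve $B$, so they lift to birational self-maps of $H$. These preserve the Beauville-Bogomolov form. By Lemma~\ref{lem:isometry}, the two forms on $N_\R$ differ by an endomorphism commuting with $S_7$ and $\Phi^*$. As $w$ spans the $S_7$-invariants, it is an eigenvector. Its eigenspace contains $f_+$ by \eqref{eq:Phi}. Hence it contains all $f_F$, then the $\overline{V_p}$, and then all $b_T$. So the forms are proportional. Both are integral, take the value $1$ on some pair of vectors, and have signature $(1,20)$. Hence they agree.
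\end{proof}

We identify $N$ with $\Pic(H)$ and use three facts on projective fourfolds of $K3^{[2]}$-type. Here $\kappa_\sigma$ is the numerical dimension of~\cite[Chapter~V]{Nakayama}.
\begin{enumerate}
\item[(H1)] The dual $\cM$ of the pseudoeffective cone is the closed movable cone. It is the closure of one of the chambers into which the hyperplanes orthogonal to the roots of $N$ divide the interior of $\cQ$, see~\cite[\S4]{Boucksom} and~\cite[\S\S6 and~9]{Markman}. In particular $\cM\subset\cQ\subset\cE$.
\item[(H2)] A rational pseudoeffective class is the sum of a rational class in $\cM$ and an effective $\Q$-divisor with $\kappa_\sigma=0$. A class $v\in\cM$ has volume $3(v^2)^2$~\cite[\S4]{Boucksom}.
\item[(H3)] A nonzero rational class in $\cM$ has Iitaka dimension at least two. It is big if its square is positive, and otherwise defines a rational Lagrangian fibration~\cite{BayerMacri,Matsushita}.
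\end{enumerate}

\paragraph{Conway's chamber.}
The complement of $A_2\oplus A_1$ in $E_8$ is $A_5$. So $N$ is the complement of $A_5$ in the even unimodular lattice $\Lambda=\mathrm{II}_{1,25}$. Let $a_1,\ldots,a_5$ be simple roots of $A_5$ and $\omega_1,\ldots,\omega_5$ the dual basis. With $\rho=\sum\omega_i$ and $i\leq j$,
$$
\omega_i\cdot\omega_j=-\tfrac{i(6-j)}6,\qquad\rho\cdot\omega_i=-\tfrac{i(6-i)}2,\qquad\rho^2=-\tfrac{35}2 .
$$
Thus $W=w+\rho$ is isotropic. For $v\in N^*$ there is a unique $\omega\in\{0,\omega_1,\ldots,\omega_5\}$ with $\widehat v=v+\omega\in\Lambda$. As $\Lambda$ is even, $\omega$ is $\omega_1$ or $\omega_5$ if $v^2=-\frac76$, and $\omega_2$ or $\omega_4$ if $v^2=-\frac23$. Hence all of $a_i$, $b_T$, $\widehat f_F$, $\widehat h_\Sigma$ are roots having product $1$ with $W$.

By Conway's theorem~\cite{Conway}, the simple roots of a chamber of the reflection group of $\Lambda$ are exactly the roots having product $1$ with a certain isotropic vector, its Weyl vector. The isotropic rays in the closed chamber are that of the Weyl vector and those given by the deep holes of the Leech lattice~\cite[Chapters~23 and~27]{ConwaySloane}. In particular there are only countably many.

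\begin{lemma}\label{lem:weyl}
$W$ is the Weyl vector of a closed chamber $\cC$.
\end{lemma}

\begin{proof}
We have $f_+\cdot f_-=\frac76$, and $\widehat f_+\cdot\widehat f_-$ is an integer. So these two roots are attached to opposite ends of $A_5$ and have product $1$. Together with the $a_i$ they form a diagram $\widetilde A_6$ with sum $z$. It is orthogonal to the three diagrams formed by the progressions. The vector $z$ is primitive, since $z\cdot b_T=1$ for $T\in F_+$. The root system of the Niemeier lattice $z^\perp/\Z z$ contains $A_6^4$, so it equals $A_6^4$ by Niemeier's list. Our $28$ roots therefore give the walls through $z$ of some chamber. They span $z^\perp$ over $\Q$, so the Weyl vector of this chamber is $W+tz$ for some $t$. Its square is $14t$, whence $t=0$.
\end{proof}

\begin{theorem}\label{thm:chamber}
\leavevmode
\begin{enumerate}
\item There is a finite set $\mathcal R$ of roots of $N$, all nonnegative on $\cM$, such that $\cM$ contains the rational polyhedral cone
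$$
\cP=\{x\in N_\R:\ x\cdot r\geq0,\ x\cdot f_F\geq0,\ x\cdot h_\Sigma\geq0\ \text{ for all }r\in\mathcal R,\ F,\ \Sigma\}.
$$
\item Let $a=h_\Sigma$, or $a=f_F+f_{F'}$ with $|F\cap F'|=1$. Then $a^2=-\frac23$, and $s_a$ preserves $N$ and $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal R$ be the set of roots $r\in N$ with $r\cdot w\in\{1,11\}$. It is finite since $w^\perp$ is definite. Its elements are nonnegative on $\cM$ by (H1) and Lemma~\ref{lem:cones}.

Write a simple root of $\cC$ other than the $a_i$ as $v+\omega$, with $v\in N^*$ and $\omega=\sum n_i\omega_i$. Distinct simple roots have nonnegative product, so $n_i\geq0$. Moreover
$$
Y=v\cdot w=1-\rho\cdot\omega>0,\qquad v^2=-2-\omega^2 .
$$
If $\sum n_i\geq2$, then $\omega^2\leq-2$ and $v\in\cQ$. If $\omega=0$ then $v\in\mathcal R$, and if $\omega=\omega_3$ then $2v\in\mathcal R$.

In the remaining cases our root differs from the simple roots $b_T$, so the $c_T=v\cdot b_T$ are nonnegative integers. By Lemma~\ref{lem:coordinates}, the $y_i+y_j$ are nonnegative integers, and $5y_i+Y$ is a nonnegative even integer. The first property gives $2y_i\in\Z$. The second then gives
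$$
y_i\in-Y+2\Z,\qquad y_i\geq-Y/5 .
$$
For $\omega\in\{\omega_1,\omega_5\}$ we have $Y=\frac72$. So $y_i\geq\frac12$, with equality for all $i$, and $v=f_F$ for a Fano plane $F$. For $\omega\in\{\omega_2,\omega_4\}$ we have $Y=5$. The $y_i$ are odd and at least $-1$, and at most one is negative. So $y=(1,1,1,1,1,1,-1)$ up to order. Now $v^2=-\frac23$ gives $\sum c_T^2=10=\sum c_T$, and $v=h_\Sigma$ for a design $\Sigma$.

It follows that $\cP\cap\cQ\subset\cC$. The vector $w$ is interior to both $\cP$ and $\cQ$. If $\cP$ had a point outside $\cQ$, then by convexity it would contain uncountably many isotropic rays of $\cQ$, which is impossible in $\cC$. Hence $\cP\subset\cC\cap N_\R$. No root of $N$ changes sign on $\cC$, and $\cC$ contains the interior point $w$ of $\cM$. So $\cC\cap N_\R\subset\cM$ by (H1).

(2) In the second case $a^2=-\frac73+\frac53$ by \eqref{eq:f}. In both cases $a$ has order three in $N^*/N$, so $s_a(x)=x+3(x\cdot a)a$ preserves $N$. Let $J$ consist of the $a_i$ together with $\widehat h_\Sigma$, respectively with $\widehat f_F$ and $\widehat f_{F'}$. As $f_F\cdot f_{F'}=\frac56$, integrality shows that the last two roots are attached to the same end of $A_5$ and are orthogonal. So $J$ is a set of simple roots of type $D_6$, respectively $D_7$.

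The projection $x$ of $W$ to $J^\perp$ is $W$ plus a positive combination of $J$. It has positive square and positive product with every simple root outside $J$. So $x\in\cC\cap N_\R$, and the roots orthogonal to $x$ form the root system generated by $J$. No root of $D_6$ or $D_7$ is orthogonal to a subsystem $A_5$. Hence $x$ is orthogonal to no root of $N$, and is an interior point of $\cM$. Since $s_a$ fixes $x$ and permutes the chambers in (H1), it preserves $\cM$.
\end{proof}

\section{The invariant parts of the movable cone}\label{sec:invariant}

For $G\subset S_7$ let $\cM^G$ and $\cE^G$ be the intersections of our cones with $N_\R^G$. By averaging, they are dual to each other in $N_\R^G$, and $\cE^G$ is the image of $\overline{\Eff}(X/G)$.

\begin{lemma}\label{lem:bad}
If $G$ satisfies condition (3) of Theorem~\ref{thm:main}, then $\cM^G$ is not polyhedral.
\end{lemma}

\begin{proof}
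Enlarging $G$ replaces $\cM^G$ by a linear section. So it suffices to treat $\PSL_2(\FF_5)$ and the maximal subgroups of $\PSL_3(\FF_2)$. The latter are $G_{21}$, the stabilizer of a point, and the stabilizer of a line.

Suppose that $\cM^G$ is polyhedral and $\dim N_\R^G\geq3$. The cone has $w$ in its interior, so it has at least three extremal rays. They lie in $\cQ$, so any two have positive product. If an isometry multiplies them by scalars $\lambda_i>0$, then $\lambda_i\lambda_j=1$ for $i\neq j$, and all $\lambda_i$ equal $1$. So only finitely many isometries of $N_\R^G$ preserve $\cM^G$. In each case we contradict this. Recall that $s_as_d$ has infinite order if $a^2,d^2<0$ and $(a\cdot d)^2>a^2d^2$.

For $G_{21}$ the space $N^G_\R$ contains the independent vectors $w,f_+,f_-$, and $\Phi^*$ has infinite order on it by \eqref{eq:Phi}.

Let $G=\Aut(\Sigma)$. The other ten triples of the six-element set form a design $\Sigma'$. The vectors $w,h_\Sigma,h_{\Sigma'}$ are invariant and independent, and $h_\Sigma\cdot h_{\Sigma'}=\frac83$ by Lemma~\ref{lem:coordinates}. The two reflections preserve $\cM^G$ by Theorem~\ref{thm:chamber}, and their product has infinite order.

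Let $G$ be the stabilizer of $p$ in $\Aut(F)$. The vectors $w,f_F,f_{F^p}$ are invariant and independent. There are five orbits of triples: the lines through $p$, the other lines, and the triangles having $p$ as a vertex, as the third point of a side, or as centre. In the numbering of Section~\ref{sec:fano}, the permutation $(12)(34)(56)$ commutes with $G$. It exchanges the second and the fifth orbit and preserves the others. So it acts on $N_\R^G$ as the reflection in
$$
d=f_F-f_{F^p}=2f_F-\overline{V_p},\qquad d^2=-\tfrac83 .
$$
Let $\{F^\vee,F_1,F_2\}$ be the triad on the label set of $X^\vee$ with common line $p^\vee$. The vector $a=\phi^*(f_{F_1}+f_{F_2})$ is $G$-invariant, and $s_a$ preserves $\cM$ by Theorem~\ref{thm:chamber} applied to $X^\vee$. Lemma~\ref{lem:isometry} gives
$$
a\cdot f_F=-(f_{F_1}+f_{F_2})\cdot f_{F^\vee}=-\tfrac53,\qquad
a\cdot\overline{V_p}=(f_{F_1}+f_{F_2})\cdot b_{p^\vee}=2 .
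$$
Thus $(a\cdot d)^2=\frac{256}9>\frac{16}9=a^2d^2$, and $s_as_d$ has infinite order.

Finally, this group acts on $F^\vee$ as the stabilizer of a line. The equivariant map $\phi^*$ identifies the two invariant cones, which settles the last case.
\end{proof}

\begin{lemma}\label{lem:good}
If $G$ does not satisfy condition (3) of Theorem~\ref{thm:main}, then $\cM^G$ is rational polyhedral.
\end{lemma}

\begin{proof}
First suppose that $G$ fixes a Fano plane $F$. Then $G=\Aut(F)$ has two orbits on triples, and $N_\R^G$ is a plane. The class $x=w+\frac12\sum_{\ell\in F}b_\ell$ is zero on the $B_\ell$ and nonnegative on all other prime divisors. So it spans a boundary ray of $\cM^G$. The pullback by $\phi$ of the corresponding class on $X^\vee$ spans a boundary ray orthogonal to the $\overline{V_p}$. This is the other ray, as $x\cdot\overline{V_p}>0$.

Now suppose that $G$ fixes no Fano plane. By assumption it fixes no design either. We show that $\cM^G=\cP\cap N^G_\R$. By Theorem~\ref{thm:chamber} we must check that $x\cdot v\geq0$ for $x\in\cM^G$ and $v=h_\Sigma$ or $v=f_F$. As $x$ is invariant, it is enough to find a nonempty sum of $G$-translates of $v$ in $\cE$. Any such sum is positive on $w$, so it lies in $\cQ\subset\cE$ if its square is nonnegative.

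Let $\Sigma'\neq\Sigma$ be in the orbit of $\Sigma$. The simple roots $\widehat h_\Sigma,\widehat h_{\Sigma'}$ have nonnegative product, and their components in $A_5^*$ have product at most $-\frac23$. So $h_\Sigma\cdot h_{\Sigma'}\geq\frac23$ and $(h_\Sigma+h_{\Sigma'})^2\geq0$.

Consider the orbit of $F$. If two of its members share three lines, the sum of their vectors is the class of a divisor $V_p$ by Lemma~\ref{lem:isometry}. If two members are disjoint, the sum has square zero. Otherwise any two members share exactly one line. The orbit then has more than two members, since otherwise $G$ would fix the third plane of their triad. The sum of three of the vectors has square $-\frac72+5>0$.
\end{proof}

\section{Finite generation and proof of the main theorem}\label{sec:proof}

Let $\pi:X\to Z=X/G$ be the quotient map. Then $Z$ is $\Q$-factorial and $\Pic(Z)_\Q=N^1(Z)_\Q$. Define $\Delta$ by
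$$
\pi^*(K_Z+\Delta)=K_X+\tfrac13B .
$$
The pair $(Z,\Delta)$ is klt and $K_Z+\Delta\sim_\Q0$. By the Hurwitz formula, $\Delta$ is effective and its support contains $\pi(B)$.

We use the following results for $\Q$-factorial projective klt fourfold pairs $(Z,\Theta)$, with real coefficients allowed.
\begin{enumerate}
\item[(M1)] If $K_Z+\Theta$ is pseudoeffective, the pair has a minimal model~\cite{Shokurov,Birkar}. For rational $\Theta$, the model is good if $\kappa(K_Z+\Theta)>0$~\cite{Fukuda} or if $\kappa_\sigma(K_Z+\Theta)=0$~\cite{Gongyo}.
\item[(M2)] Suppose that $(Z,\Theta)$ has a good minimal model, and that $0\leq\Theta'\leq\Theta$ has the same support as $\Theta$. If $K_Z+\Theta'$ is pseudoeffective, then $(Z,\Theta')$ has a good minimal model~\cite[Theorem~1.4]{MengZhuang}.
\item[(M3)] In a rational polytope of klt boundaries, those $\Theta$ with $K_Z+\Theta$ pseudoeffective form a finite union of rational polytopes, each admitting a common weak log canonical model. This is~\cite[Theorem~3.4]{ShokurovChoi}. By~\cite[\S2.4]{Xu} it needs only the existence of minimal models of log canonical pairs, which is known in dimension four~\cite{Shokurov,Birkar}.
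\end{enumerate}

\begin{lemma}\label{lem:gmm}
Every klt pair $(Z,\Theta)$ with $K_Z+\Theta$ pseudoeffective has a good minimal model.
\end{lemma}

\begin{proof}
Let $E$ be the reduced divisor supporting $\Delta+\Theta$. Pull it back to $X'$, and let $E_H$ be the resulting divisor on $H$. As $E$ contains $\pi(B)$, a function with poles on $H$ only along $E_H$ has poles on $X'$ only over $E$. So $\kappa(E)\geq\kappa(E_H)$. On a common resolution of $X'$ and $H$, the pullback of $E$ is at most the pullback of $E_H$ plus an effective divisor exceptional over $H$. So $\kappa_\sigma(E)\leq\kappa_\sigma(E_H)$. By (H2) and (H3), either $\kappa(E)>0$ or $\kappa_\sigma(E)=0$.

For small rational $\varepsilon>0$ the pair $(Z,\Delta+\varepsilon E)$ is klt, with log canonical class $\varepsilon E$. By (M1) it has a good minimal model. For small $t>0$ the boundary $\Theta'=(1-t)\Delta+t\Theta$ has support $E$ and is at most $\Delta+\varepsilon E$. Since $K_Z+\Theta'\sim_\R t(K_Z+\Theta)$, the claim follows from (M2).
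\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\overline{\Eff}(Z)$ is polyhedral, then so are its image $\cE^G$ and the dual cone $\cM^G$. Hence (3) implies (2) by Lemma~\ref{lem:bad}. Clearly (2) implies (1).

Assume that (3) fails. Then $\cE^G$ is rational polyhedral by Lemma~\ref{lem:good}. By (H2) and (H3), its generators are classes of effective $\Q$-divisors on $H$. Averaging over the deck group and over $G$, we represent them by effective $\Q$-divisors $E_1,\ldots,E_r$ on $Z$. Every pseudoeffective class on $Z$ is then represented by
$$
D=\sum t_iE_i+A,\qquad t_i\geq0,
$$
where $A$ is supported on $\pi(B)$ and has coefficients of any sign.

Let $\mathcal L$ be the set of effective $\R$-divisors supported on $\Delta+\sum E_i$ whose coefficients differ from those of $\Delta$ by at most a fixed small positive rational number. It is a rational polytope of klt boundaries. Since the support of $\Delta$ contains $\pi(B)$, we have $\Delta+\varepsilon D\in\mathcal L$ for small $\varepsilon>0$. So every ray of $\overline{\Eff}(Z)$ is spanned by $K_Z+\Theta$ for some $\Theta\in\mathcal L$.

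By (M3), $\overline{\Eff}(Z)$ is covered by finitely many cones, each generated by the $K_Z+\Theta_j$ for finitely many rational $\Theta_j$ with a common weak log canonical model. By Lemma~\ref{lem:gmm}, the transforms of the $K_Z+\Theta_j$ on that model are semiample. So the multigraded section ring of suitable multiples of the $K_Z+\Theta_j$ is finitely generated~\cite[Lemma~2.8]{HuKeel}. The part of the Cox ring with degrees in the cone is finite over the image of this ring, so it is finitely generated too. Finitely many such parts cover the Cox ring. Therefore $Z$ is a Mori Dream Space~\cite[Proposition~2.9]{HuKeel}.
\end{proof}

The statement on prime characteristics is proved in the appendix.

\subsection{Irrational rays and eight marked points}\label{sec:eight}

The characteristic is again arbitrary. The variety $X$ and its boundary are defined over $\Z$, and the lattice $N$ does not depend on the field. By semicontinuity, a class that is effective over $\C$ is effective over every field. So $\cM\subset\cQ\subset\cE$ remains true. Let $\Gamma$ be the group generated by $S_7$ and $\Phi^*$, acting on $\Pic(X)$ and on $N$.

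\begin{lemma}\label{lem:hyperbolic}
There are $g\in\Gamma$ and a rational plane $\Pi\subset N_\R$ of signature $(1,1)$ containing $b_{145}-b_{246}$, such that $g$ is the identity on $\Pi^\perp$ and has irrational eigenvalues $\lambda>1$ and $\lambda^{-1}$ on $\Pi$.
\end{lemma}

\begin{proof}
Choose $k\geq2$ such that $u=(\Phi^*)^{2k}$ fixes the root $b_T$ of every progression $T$. The three diagrams $\widetilde A_6$ span a space of dimension $19$, which must be $\langle f_+,f_-\rangle^\perp$. By \eqref{eq:Phi}, $u(f_+)=f_++2kz$. Put $e=kf_-+(k-1)f_+$, so that $e^2=-\frac76$ and $e\cdot f_+=\frac76$. Then $s_{f_+}s_e$ also fixes $\langle f_+,f_-\rangle^\perp$ and sends $f_+$ to $f_++2kz$. So the two isometries agree on $z^\perp$. An isometry which is the identity on $z^\perp$ has the form $x\mapsto x+t(x\cdot z)z$, and taking squares gives $t=0$. Hence $u=s_{f_+}s_e$ on $N_\R$.

The permutation $\tau=(26)(45)$ of $\Z/7$ preserves $F_+$. So $g=u^{-1}\tau u\tau$ acts as $s_es_{\tau e}$. Compare the three Fano planes
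$$
\begin{aligned}
F_-&=\{126,\ 046,\ 356,\ 015,\ 023,\ 134,\ 245\},\\
F&=\{126,\ 046,\ 356,\ 025,\ 234,\ 013,\ 145\},\\
\tau F_-&=\{126,\ 025,\ 234,\ 014,\ 036,\ 135,\ 456\}.
\end{aligned}
$$
We have $F_-=F^6$ and $\tau F_-=F^2$. For the divisors $V_p$ of this $F$, Lemma~\ref{lem:isometry} gives $e-\tau e=k(\overline{V_6}-\overline{V_2})$, a vector of square $-4k^2$. So $e\cdot\tau e=2k^2-\frac76>\frac76$. Thus $\Pi=\langle e,\tau e\rangle$ has signature $(1,1)$, and on it $g$ has determinant $1$ and trace greater than $2$. The eigenvalue $\lambda>1$ is an algebraic unit, hence irrational.

Finally, after a relabelling the map $\phi$ attached to $F$ gives an element of $\Gamma$. It takes $V_6,V_2$ to boundary divisors whose triples share one label. Conjugating by it and by a permutation gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
(1) The image of $\Gamma$ in $\mathrm O(N)$ is a discrete group of isometries of hyperbolic space. It contains the parabolic elements $u$ and $\tau u\tau$, whose fixed points $z$ and $\tau z$ differ. So it is non-elementary, and its limit set is uncountable~\cite[Chapter~12]{Ratcliffe}. Each limit ray $\R_{\geq0}v$ is isotropic and is a limit of translates of the ray of $w$. Thus $v\in\cE\cap\cM$ by Lemma~\ref{lem:cones}. Consequently
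$$
\{D\in\overline{\Eff}(X): v\cdot\overline D=0\}
$$
is a face whose image contains $v$ and no other limit ray. So there are uncountably many faces. Each face is the smallest face containing some finite set of extremal rays, so there are uncountably many extremal rays. An effective extremal ray contains the class of a prime divisor, and there are only countably many such rays. Hence $\Eff(X)$ is not closed.

(2) Take $g$ and $\Pi$ from Lemma~\ref{lem:hyperbolic}. As $g$ permutes the $B_{ij}$, its eigenvalues $\lambda^{\pm1}$ on $\Pic(X)_\R$ are simple, and all others are roots of unity. The classes
$$
P_\pm=\lim_{n\to\infty}\lambda^{-n}g^{\pm n}\Bigl(\tfrac12\sum_TB_T\Bigr)
$$
are pseudoeffective. They are nonzero since $w$ is orthogonal to no isotropic vector. So they span the rational plane $\widetilde\Pi=\ker(g+g^{-1}-\lambda-\lambda^{-1})$, which maps isomorphically to $\Pi$. Their images span irrational isotropic rays and lie in $\cM$. Pairing with these images shows that $\cE\cap\Pi=\operatorname{cone}(\overline{P_+},\overline{P_-})$.

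Put $L=B_{145}-B_{246}$, and let $L_0\in\widetilde\Pi$ have the same image in $\Pi$. This image has square $-4$. So we can choose a rational class $A$ in the interior of $\operatorname{cone}(P_+,P_-)$ so small that $A+L_0$ is outside this cone. For a large integer $m$ set
$$
A_t=A+mB+tL,\qquad0\leq t\leq1 .
$$
As $L-L_0$ is a combination of the $B_{ij}$, there is an irrational $t_0\in(0,1)$ such that $A_t$ is pseudoeffective exactly for $t\leq t_0$. Since $\overline A$ is interior to $\cQ\subset\cE$, the class $A_0$ is big for large $m$. Then $A_t$ is big for all $t<t_0$.

Let $\xi$ be the coordinate of an eighth mark when the marks $1,2,3$ are placed at $0,\infty,1$. Together with the forgetful map it defines a birational morphism $\nu:\overline M_{0,8}\to X\times\PP^1$. The boundary divisors $B_{1458}$ and $B_{2468}$ are the exceptional divisors of the blowups at the generic points of $B_{145}\times\{0\}$ and $B_{246}\times\{\infty\}$, see~\cite{Keel}. Consider the $\Q$-divisor
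$$
\mathcal D=\nu^*\bigl((A_0+B_{145})\boxtimes\mathcal O(1)\bigr)-B_{1458}-B_{2468}.
$$
For sufficiently divisible $j$, a section of $j\mathcal D$ is a sum $\sum_{i=0}^j\sigma_i\xi^i$. Here $\sigma_i$ is a section of $j(A_0+B_{145})$ vanishing to order at least $j-i$ along $B_{145}$ and at least $i$ along $B_{246}$. Thus
$$
H^0(\overline M_{0,8},j\mathcal D)=\bigoplus_{i=0}^jH^0(X,jA_{i/j})\,\xi^i .
$$
So $\mathcal D$ is big, with volume $5\int_0^{t_0}\vol(A_t)\,dt$. If its section ring were finitely generated, the supremum of $i/j$ over the nonzero summands would be attained by a generator. But this supremum is the irrational number $t_0$.

Now work over $\C$. For large $m$ the divisor $\psi^*A_t$ dominates the birational pullback to $X'$ of its transform on $H$, for all $t\in[0,1]$. For rational $t$ their multiples then have the same sections. For $t\leq t_0$ we have $\overline{A_t}\in\cM$, so (H2) and $\deg\psi=3$ give $\vol(A_t)=q(t)^2$, where $q(t)=\overline{A_t}\cdot\overline{A_t}$. Hence $\vol(\mathcal D)=R(t_0)$ for a strictly increasing polynomial $R\in\Q[t]$. The number $t_0$ is a root of the rational quadratic polynomial $q$. Its conjugate $t_0'$ is real, and $R(t_0')\neq R(t_0)$. So the volume is irrational.

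To pass from $n$ to $n+1$, pull back $\mathcal D\boxtimes\mathcal O(1)$ along a birational morphism $\overline M_{0,n+1}\to\overline M_{0,n}\times\PP^1$. The new section ring surjects onto the old one, and the volume is multiplied by $n-2$.

It remains to treat $n\leq7$ over $\C$. For $n\leq6$ we have a Mori Dream Space. If $D$ is effective on $X$ and $\varepsilon>0$ is small and rational, then $(X,\frac13B+\varepsilon D)$ is klt with log canonical class $\varepsilon D$. So the section ring of $D$ is finitely generated by~\cite[Corollary~1.1.2]{BCHM}.
\end{proof}

\section{Appendix: large characteristic}\label{sec:positive}

We show that the answer for each $G$ persists in almost all characteristics. As there are finitely many $G$, this completes the proof of Theorem~\ref{thm:main}.

\paragraph{The Mori Dream quotients.}
The quotient $Z$ is defined over $\Z[1/7!]$, and its formation commutes with base change. Choose line bundles on it that form a basis of $\Pic(X)^G_\Q$, and let $\widehat Z$ be the associated torus torsor. Suppose that $Z_\C$ is a Mori Dream Space. Then $\widehat Z_\Q$ is an open subset of a normal affine variety, with complement of codimension at least two, see~\cite[\S2]{HuKeel}. The same holds for the geometric fibres of a model over a nonempty open subset of $\operatorname{Spec}\Z$. On those fibres the ring of functions on $\widehat Z$, which is a Cox ring of $Z$, is finitely generated.

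\paragraph{The other quotients.}
All ingredients of the proof of Lemma~\ref{lem:bad} hold in every characteristic, except the invariance of $\cM$ under the finitely many reflections $s_a$ of Theorem~\ref{thm:chamber}(2). It suffices to realize these by pseudo-automorphisms of $X_\C$ preserving $B$. Indeed, such maps spread out over a finitely generated $\Z$-algebra, with the same action on $\Pic(X)$ in the fibres over a dense open subset. That subset has points of almost every characteristic.

Let $\mathsf T$ be the transcendental lattice of $H$. It is positive definite of rank two and discriminant three, and $H^2(H,\Z)$ is obtained by gluing it to $N$ along the subgroup of order three in $N^*/N$. This subgroup is generated by $a$, so $s_a$ acts on it by $-1$. Hence $s_a\oplus(-\mathrm{id}_{\mathsf T})$ is a Hodge isometry of $H^2(H,\Z)$. It preserves the orientation of positive three-spaces, so it is a monodromy operator~\cite[\S9]{Markman}. As it preserves $\cM$, the Torelli theorem shows that it is induced by a birational self-map of $H$~\cite[Theorem~1.6]{Markman}.

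Birational self-maps of $H$ act faithfully on $H^2(H,\Z)$, by~\cite[Proposition~10]{Beauville} and the fact that such a map is biregular if it fixes an ample class. So our map commutes with $\zeta$ and descends to $X$. There it permutes the prime divisors other than the $B_{ij}$. The generator $\eta$ of $H^0(X,3K_X+B)$ pulls back to the cube of a volume form on $H$, and the $B_{ij}$ are the only divisorial valuations along which $\eta$ has a pole~\cite[proof of Lemma~5.1]{Braun}. Our map preserves $\eta$ up to a scalar, so it also permutes the $B_{ij}$. It is the required pseudo-automorphism.

\end{document}
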